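\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EX}{\mathbf{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\grow}{\mathtt{grow}}
\newcommand{\chk}{\mathtt{check}}

\title{Tight bounds for testing four-cycle-freeness and\\ triangle-freeness in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden, Levi, and Ron (ICALP 2024) showed that $\widetilde O(n^{1/4}\alpha)$ queries suffice to test
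whether a graph with $n$ vertices and arboricity $\alpha$ is free of four-cycles. They proved a
lower bound of $\Omega(n^{1/4}\alpha^{1/2})$ for one-sided error. We close this gap for
$\alpha\le n^{1/4}$, by showing that their tester is optimal even when two-sided error is allowed.
The bounds match up to polylogarithmic factors for $\alpha\le n^{1/4-\Omega(1)}$, and up to
$n^{o(1)}$ in the rest of this range. We also give a tester for triangle-freeness that makes
$O(n/\sqrt m+m^{4/9})$ queries to a graph with $m$ edges. This is optimal for every average degree
up to $n^{1/17}$.
\end{abstract}

\section{Introduction}

Testing for the absence of a fixed subgraph is one of the oldest problems in property testing. For
dense graphs and for bounded degree graphs, the number of queries does not depend on the size of the
graph. In the general model~\cite{PR02,KKR04}, where degrees are arbitrary, even the two shortest
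cycles are not understood. For triangles, the worst-case bounds of Alon, Kaufman, Krivelevich, and
Ron~\cite{AKKR08} match at constant average degree. For four-cycles, the bounds of Eden, Levi, and
Ron~\cite{ELR24} match at constant arboricity. In both cases a polynomial gap opens as soon as the
density is a small power of $n$. We determine both complexities over a polynomial range of densities.

Here is the setting. The input is a simple graph on the vertex set $[n]$, with $m$ edges. An algorithm
learns about it through three kinds of queries.

\medskip
\begin{asparaitem}
\item A degree query returns the degree $d_v$ of a vertex $v$.
\item A neighbor query returns a specified entry of the adjacency list of $v$.
\item A pair query tells whether two vertices are adjacent.
\end{asparaitem}
\medskip

The graph is \emph{$\eps$-far} from $C_k$-free if at least $\eps m$ edges must be deleted to destroy
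all cycles of length $k$. A tester accepts $C_k$-free graphs and rejects $\eps$-far graphs, each with
probability at least $2/3$. It has \emph{one-sided error} if it never rejects a $C_k$-free graph. The
\emph{arboricity} of a graph is the least number of forests that cover its edges. We prove the
following lower bound.

\begin{theorem}\label{thm:main}
Fix $\gamma\in(0,1/4)$, let $n$ be large, and let $8\le\alpha\le n^{1/4-\gamma}$. Testing
$C_4$-freeness with $\eps=1/4$ in $n$-vertex graphs of arboricity at most $\alpha$ requires
$n^{1/4}\alpha/(\log n)^{O(1/\gamma)}$ queries. This holds for two-sided error, and for graphs with
$m\ge n$.
\end{theorem}

The tester of~\cite{ELR24} makes $\widetilde O(n^{1/4}\alpha)$ queries when $m=\Omega(n)$, so the
complexity in this range is $\widetilde\Theta(n^{1/4}\alpha)$. Since $\gamma$ is arbitrary, the
complexity is $n^{1/4\pm o(1)}\alpha$ for all $8\le\alpha\le n^{1/4}$.

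For triangles, it is the upper bound that can be improved. As in~\cite{Lev21}, the tester is given $m$.

\begin{theorem}\label{thm:tri}
Triangle-freeness has a one-sided error tester with expected running time
$O(\eps^{-1}n/\sqrt m+\eps^{-3}m^{4/9})$.
\end{theorem}

Let $d$ be the average degree. Together with the $\Omega(\sqrt{n/d})$ lower bound of~\cite{AKKR08},
Theorem~\ref{thm:tri} shows that the complexity is $\Theta(\sqrt{n/d})$ for $1\le d\le n^{1/17}$ and
small constant $\eps$. We do not settle the denser cases. Polynomial gaps remain for four-cycles when
$\alpha$ is polynomially larger than $n^{1/4}$, and for triangles when $d$ is polynomially larger
than $n^{1/17}$.

\subsection{Previous work}

We take $\eps$ to be a constant here. For four-cycles, Eden, Levi, and Ron~\cite{ELR24} prove a
two-sided lower bound of $\Omega(n^{1/4})$ at constant arboricity. For $\alpha$ roughly between
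$\log n$ and $\sqrt n$, they prove a one-sided lower bound of $\Omega(n^{1/4}\alpha^{1/2})$. The latter
is a birthday bound in the style of Goldreich and Ron~\cite{GR02}. The hard graph has about
$\alpha\sqrt n$ vertices of high degree, and with fewer than $\sqrt{\alpha\sqrt n}$ queries an algorithm
sees only a forest. A better bound has to deal with algorithms that see many cycles. Bounds past the
birthday threshold are known for some other problems on random graphs~\cite{BKKR13,CRSS20}. Like
Chen et al.~\cite{CRSS20}, we disclose extra information whenever the algorithm runs into an old vertex.

Timmons and Verstra\"ete~\cite{TV15} observe that a construction of Ruzsa~\cite{Ruz93} gives graphs
with $n^{3/2-o(1)}$ edges, each in exactly one four-cycle. Fei~\cite{Fei26} uses such graphs to prove a
lower bound for testers that only receive random edges. Our graph is an unbalanced relative of these,
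and it relies on Behrend's sum-of-squares idea~\cite{Beh46}. We pass to two-sided error with random
$2$-lifts, following~\cite{AKKR08,Fei26}.

For triangles, Alon et al.~\cite{AKKR08} give the upper bound
$\widetilde O(\min\{\sqrt{nd},\,n^{4/3}/d^{2/3}\})$ and several lower bounds. Rast~\cite{Ras06} proves
an upper bound of $O(\max\{(nd)^{4/9},\,n^{2/3}/d^{1/3}\})$, and Gugelmann~\cite{Gug06} a lower bound
of $\Omega(\min\{(nd)^{1/3},\,n/d\})$. (We quote these two results from~\cite{Lev21}.)
Levi~\cite{Lev21} gives a tester with $\widetilde O(\alpha/d+\alpha)$ queries, where $\alpha$ can be of
order $\sqrt{nd}$. Theorem~\ref{thm:tri} replaces the second term of Rast's bound by the optimal
$\sqrt{n/d}$. It improves the best bound in terms of $n$ and $d$ whenever $1\ll d\ll n^{2/7}$.

\subsection{Main ideas}

Our hard graph is a bipartite graph of points and lines. A line has $\alpha$ points, a point lies on
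$D\approx\sqrt n$ lines, and every edge is in exactly one four-cycle. Call two lines partners if they
are in a common four-cycle. The natural algorithm takes $\sqrt D$ lines through a point, two of which
are partners, and reads all of them. This costs $\alpha\sqrt D$ queries. To prove that nothing is much
better, we must show that an algorithm cannot recognize partners without reading them.

The difficulty is that a random graph with these degrees has too many four-cycles. Our graph is
algebraic, and only the names of its vertices and the order of its lists are secret. Every cycle that
the algorithm finds gives an equation on the coordinates of the vertices, and it can find about
$\alpha$ cycles. Every failure to find a cycle carries information too.

We introduce a referee who reveals the coordinates of a few lines. The referee acts when a cycle closes,
or when a hidden part of the explored graph grows to size about $\alpha$. What stays hidden is a
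collection of small trees. We show that each tree is distributed almost like a random walk, even after
conditioning on everything else. About one line is revealed per $\alpha$ queries, and the algorithm
essentially needs two revealed lines to be partners. If revealed lines were random, this would take
$\sqrt D$ of them.

They are not quite random. A line that contains many explored points is more likely to close a cycle,
and so is more likely to be revealed. We handle this by bootstrapping. As long as no unrevealed line
contains many revealed points, the bias is polylogarithmic. As long as the bias is polylogarithmic,
no unrevealed line collects many revealed points.

The triangle tester is independent of all this, and appears in the last section. Triangles with a vertex
of low degree are easy to find. For the others, we would like to sample $m^{2/9}$ vertices in proportion
to degree and query all pairs. But one such sample costs $n/\sqrt m$ queries. We take a single sample
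and obtain the rest by short random walks from it. The walks need not mix. It is enough that their
distribution is nearly flat across most triangles, and an entropy argument guarantees that.

\section{Preliminaries}

Until Section~\ref{sec:tri}, $p$ is an odd prime, $k\ge2$ is an integer, and $D=2p^k$ is sufficiently
large. The integer $\alpha\ge 8$ is even, and
\begin{equation}\label{eq:alpha}
\alpha\le (p/k)^{k/2},\qquad 11p\alpha\le\sqrt D .
\end{equation}
We use the parameters
\[
\kappa=8p^2,\quad L=\lceil25\ln D\rceil,\quad J=13L^2,\quad \beta=200\kappa^2JL,\quad
K=\Big\lfloor\frac{\sqrt D}{200\beta}\Big\rfloor,\quad Q=\alpha K,
\]
and assume that $K\ge1$. The first four will be polylogarithmic in $n$, and $Q$ is the query budget.
Observe that $Q\le D/(200\beta)$.

\section{Points and lines}\label{sec:graph}

Let $F$ be the field of order $p^{k+1}$. Fix a basis over $\FF_p$, write $a=(a_0,\ldots,a_k)$ for
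$a\in F$, and let $\ip ax=\sum_i a_ix_i\in\FF_p$. Set $A=\{a\in F: a_0=1\}$. Let $X$ be a set of
$\alpha/2$ elements $x\in F$ with $x_0=0$, whose other coordinates are integers in $[0,\sqrt{p/k})$.
Such a set exists by~\eqref{eq:alpha}. For distinct $x,x'\in X$, we have $\ip{x-x'}{x-x'}\ne0$, since
as an integer this sum of squares lies strictly between $0$ and $p$.

Let $\Gamma$ be the additive group $F\times\FF_p$. The bipartite graph $G$ has \emph{points}
$(x,i,g)\in X\times\{0,1\}\times\Gamma$ and \emph{lines} $(a,\tau,h)\in A\times\{\pm1\}\times\Gamma$.
These are adjacent if
\[
g-h=\big(\tau ax+ia^2,\ \ip ax\big).
\]
We then say that the line contains the point. We call $(x,i)$ and $(a,\tau)$ the \emph{types}. Every
vertex has exactly one neighbor of each type. So lines have degree $\alpha$ and points have degree $D$.
The set $\cP$ of points has size $\alpha p^2D/2\le D^2$, and there are at most $D^3$ lines. Two lines
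are \emph{partners} if they are in a common four-cycle.

\begin{lemma}\label{lem:graph}
Every edge of $G$ is in exactly one four-cycle. Two distinct vertices have at most two common
neighbors. Each point lies on at most one partner of any given line.
\end{lemma}

\begin{proof}
Consider a four-cycle whose points have types $(x,i),(x',i')$ and whose lines have types
$(a,\tau),(a',\tau')$. The two point types are distinct, and so are the two line types. Put
$\delta=x'-x$, $j=i'-i$, $b=\tau a$, and $b'=\tau'a'$. Since $b_0=\tau$, we have $b\ne b'$. Computing
the difference of the two points in $\Gamma$ along either line gives
\begin{equation}\label{eq:cycle}
b\delta+jb^2=b'\delta+jb'^2,\qquad \ip a\delta=\ip{a'}\delta .
\end{equation}
The first equation yields $\delta=-j(b+b')$. Hence $j\ne0$, as the point types differ. The coordinate
$\delta_0=0$ forces $\tau'=-\tau$, so $\delta=\pm(a-a')$. The second equation now says
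$\ip\delta\delta=0$. Therefore $x=x'$ and $a=a'$.

Conversely, the types $(x,0),(x,1),(a,1),(a,-1)$ satisfy~\eqref{eq:cycle}. So each edge extends to a
four-cycle in exactly one way. Two vertices with three common neighbors would put an edge in two
four-cycles. Finally, all partners of a line of type $(a,\tau)$ have type $(a,-\tau)$, and a point lies
on only one line of that type.
\end{proof}

Let $T$ be the transition matrix of the walk on $\cP$ that picks a uniform line through the current
point, and moves to a uniform different point of that line. The matrix $T$ is symmetric. By
Lemma~\ref{lem:graph}, its entries are at most $2/(D(\alpha-1))$.

\begin{lemma}\label{lem:mix}
For $r\ge L$, every entry of $T^r$ is within $D^{-5}$ of $1/|\cP|$.
\end{lemma}

\begin{proof}
As $(4/5)^L\le D^{-5}$, it is enough to show that all eigenvalues of $T$ but one have absolute value at
most $4/5$. The characters of $\Gamma$ are
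$\chi(y,y')=\exp(2\pi\sqrt{-1}\,(\Tr(sy)+ty')/p)$, for $s\in F$ and $t\in\FF_p$. The functions
$f(x,i)\chi(g)$ form an invariant subspace for each $\chi$, and these subspaces span everything. On the
subspace for $\chi$, the walk acts as an $\alpha\times\alpha$ matrix with zero diagonal. With $\delta$
and $j$ as above, its other entries are
\[
\frac1{\alpha-1}\,\EX_{a,\tau}\,\chi\big(\tau a\delta+ja^2,\ \ip a\delta\big).
\]
If $s=t=0$, the eigenvalues are $1$ (once) and $-1/(\alpha-1)$. If $s=0$ and $t\ne0$, the entries with
$\delta\ne0$ vanish, so the absolute row sums are $1/(\alpha-1)$.

Suppose $s\ne0$. For $j\ne0$, the quadratic form $\Tr(sja^2)$ is nondegenerate on $F$. Its restriction
to a hyperplane has rank at least $k-1\ge1$. By the standard evaluation of quadratic Gauss sums, the
expectation has absolute value at most $p^{-1/2}$. At least half of the off-diagonal entries in a row
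have $j\ne0$. So the absolute row sums are at most $(1+3^{-1/2})/2<4/5$.
\end{proof}

\subsection{The exploration game}

A player builds a graph $H$, which comes with a secret injective homomorphism $\phi:H\to G$. We call the
vertices of $H$ \emph{nodes}. A node is a point or a line according to its image. Initially $H$ is a
single node, mapped to a fixed line. There are two moves.

\medskip
\begin{asparaitem}
\item $\grow(v)$: a uniform neighbor $y$ of $\phi(v)$ is drawn, among those that are not images of
$H$-neighbors of $v$. If $y$ is the image of an old node, that node is joined to $v$. Otherwise a new
node with image $y$ is joined to $v$.
\item $\chk(u,z)$, for a point $u$ and a line $z$ that are not adjacent in $H$: the edge $uz$ is added if
$\phi(z)$ contains $\phi(u)$. Otherwise the check \emph{fails}.
\end{asparaitem}
\medskip

The player sees $H$ but not $\phi$, and wins if $H$ contains a four-cycle.

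\begin{theorem}\label{thm:game}
A player who makes at most $Q$ moves wins with probability less than $1/10$.
\end{theorem}

The next two sections prove this theorem. We may assume that the player is deterministic.

\section{Hidden and revealed nodes}\label{sec:hidden}

For the analysis, a referee declares some lines of $H$ to be \emph{revealed}, starting with the initial
one. A point of $H$ is revealed if it is adjacent in $H$ to a revealed line. The images of revealed nodes
are made public, and we call these vertices of $G$ revealed as well. All other nodes are \emph{hidden}.

A \emph{cluster} is a connected component of the subgraph induced by hidden nodes. Its \emph{boundary
edges} are those that join it to revealed nodes. Each of them joins a hidden line to a revealed point. A
cluster is \emph{tidy} if the following hold.

\medskip
\begin{asparaitem}
\item It is a tree with at most $\alpha/2$ nodes, and it has one or two boundary edges.
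\item If it has two, then the path in the cluster between them, called the \emph{spine}, contains at
least $L$ lines.
\end{asparaitem}
\medskip

In particular, a line in a tidy cluster has at most one revealed neighbor, and has degree at most
$\alpha/2$ in $H$.

\begin{lemma}\label{lem:batch}
For each node $v$ of a tidy cluster $C$, there is a set $B(v)$ of at most $3L$ lines of $C$, chosen
without looking at $\phi$, such that revealing $B(v)$ reveals $v$ and breaks $C$ into tidy clusters.
\end{lemma}

\begin{proof}
If $v$ is a point, replace it by an adjacent line. Let $\Sigma$ be the union of the paths from $v$ to
the boundary edges. We include these edges, and treat their revealed ends as distinct leaves. Then
$\Sigma$ is either a path, or three paths that meet at a center. Reveal $v$. If there is a center, reveal
it if it is a line, and otherwise reveal one of its neighbors in $\Sigma$. The hidden nodes of $\Sigma$
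now form at most three paths. Reveal all lines on those paths that have fewer than $L$ lines. In total,
at most $2+3(L-1)$ lines are revealed.

A new cluster that meets $\Sigma$ consists of one surviving path and the subtrees hanging from it. It
has two boundary edges, and the path is its spine. Any other new cluster is a subtree that hangs from a
revealed point by one edge.
\end{proof}

The referee proceeds in steps, each of which is a split or a move.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\tt referee} (one step)
\smallskip
\begin{compactenum}
\item If a cluster has $\alpha/2$ nodes, take a node $v$ whose removal leaves pieces with at most
$\alpha/4$ nodes, and reveal $B(v)$. This step is a \emph{split}.
\item Otherwise, let the player move. If the move is $\grow(z)$ for a revealed line $z$, announce the
drawn point before saying whether it is old. If the move joins an old point $u$ and an old line $z$, and
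at least one of them is hidden:
\begin{compactenum}
\item If the move is $\grow(z)$ and $u,z$ are not in the same cluster, reveal $B(v)$ for each hidden
$v\in\{u,z\}$, using the clusters before the move. This step is a \emph{collision}.
\item In all other cases, the step is an \emph{accident}.
\end{compactenum}
\end{compactenum}
\end{minipage}}
\medskip

We stop the game as soon as one of four bad events occurs.

\medskip
\begin{compactenum}[(B1)]
\item There is an accident.
\item More than $101\beta K$ lines are revealed.
\item An unrevealed line of $G$ contains more than $J$ revealed points.
\item Two revealed lines are partners.
\end{compactenum}
\medskip

Unless there is an accident, all clusters are tidy after each step, by Lemma~\ref{lem:batch}. A cycle of
$H$ through a hidden node then contains a whole spine. So a four-cycle consists of revealed nodes, and
(B4) holds. To prove Theorem~\ref{thm:game}, it suffices to bound the probabilities of the bad events.

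We record that there are at most $4K$ splits. Indeed, the sum of $\max(0,|C|-\alpha/4)$ over all clusters
$C$ rises by at most $1$ in a move, and drops by $\alpha/4$ in a split.

\subsection{The distribution of a cluster}

The \emph{view} is the history of $H$, together with everything the referee has made public. Call a map
$H\to G$ \emph{valid} if it is an injective homomorphism that agrees with the public images and with the
failed checks. Given the view, $\phi$ is uniform over the valid maps. The reason is that a valid map
determines all past draws, and the number of options in each draw depends only on the history of $H$. A
point that has just been announced is independent of $\phi$, given the earlier view. So the announcement
itself does not change this distribution.

Fix a tidy cluster $C$, and \emph{mark} up to three of its nodes. If $C$ has one boundary edge, direct $C$
away from that edge. If it has two, say that each node of $C$ \emph{hangs} from its nearest spine node.
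Choose a line $z_0$ on the spine from which no marked node hangs, and discard all nodes that hang from
$z_0$, including $z_0$. Direct each remaining tree away from its boundary edge. In both cases, let $W$
consist of the marked nodes and their hidden ancestors. Every node of $W$ has a parent, which may be a
revealed point.

The \emph{free walk} is the following random map $\psi$. It equals $\phi$ outside $C$. We place the nodes
of $W$ one at a time, parents before children. A line goes to a uniform line through the image of its
parent. A point goes to a uniform point on the image of its parent, among those not yet taken by
neighbors of that parent. There are at least $\alpha-3\ge\alpha/2$ such points. The distribution of
$\psi$ does not depend on the order of placement.

\begin{claim}\label{clm:walk}
The free walk has the following properties.
\begin{compactenum}[(a)]
\item Given earlier placements, a line passes through a given point, other than the image of its parent,
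with probability at most $2/D$.
\item Given earlier placements, a point lands on a given line, other than the image of its parent, with
probability at most $4/\alpha$.
\item Suppose a point is placed right after its parent. Given all placements before these two, it goes to
a given point of $G$ with probability at most $4/(\alpha D)$.
\item Let the point $u$ and the line $z$ be nonadjacent nodes in the domain of $\psi$, at least one of
them in $W$. Then $\Pr[\psi\text{ is injective and }\psi(u)\in\psi(z)]\le4/D$.
\end{compactenum}
\end{claim}

\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{lem:graph}. Part (c) follows from (a), since a point never goes
to the image of its grandparent. For (d), suppose first that $z\in W$ and $z$ is not an ancestor of $u$.
Place $z$ after $u$ and use (a). Otherwise $u\in W$, and $\psi(z)$ is fixed before the parent of $u$ is
placed. Apply (c) to each of the $\alpha$ points of $\psi(z)$.
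\end{proof}

\begin{lemma}\label{lem:dom}
Condition on the view and on the values of $\phi$ outside $C$. Then for every map $\omega$ on $W$,
$\Pr[\phi|_W=\omega]\le\kappa\Pr[\psi|_W=\omega]$.
\end{lemma}

\begin{proof}
Consider the maps on $C$ that preserve the edges of $C$ and its boundary edges, and are injective on the
$H$-neighborhood of every line of $C$. Let $\mu$ be the uniform distribution on them. The distribution of
$\phi|_C$ is $\mu$ conditioned on validity. We show that the marginal of $\mu$ on $W$ is at most $4p^2$
times the free walk, and that validity has probability at least $1/2$ under $\mu$.

With one boundary edge, the marginal is exactly the free walk. Suppose there are two, whose revealed ends
have images $P$ and $P'$, and let the spine have $r\ge L$ lines. Every placement of the spine has the
same number of extensions to $C$. So under $\mu$, the spine is an $r$-step walk of $T$ from $P$,
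conditioned to end at $P'$, and the other nodes are placed as in the free walk. Let $y,y'$ be the images
of the two points next to $z_0$ along this walk. Summing over the image of $z_0$, the density of the
marginal with respect to independent walks from $P$ and $P'$ is
\[
\frac{T(y,y')}{T^r(P,P')}\le\frac{2}{D(\alpha-1)}\cdot2|\cP|\le4p^2 ,
\]
where we used Lemma~\ref{lem:mix}.

Validity can fail in four ways. Each failure involves at most two nodes of $C$. We mark these nodes, and
bound the probability under the corresponding free walk.
\begin{asparaitem}
\item \emph{A point of $C$ coincides with another point.} This is impossible for siblings. If both points
are in $C$ with different parents, one of the parents is not an ancestor of the other point, and we place
that parent and its child last. So Claim~\ref{clm:walk}(c) always applies. The total is at most
$(\alpha/2)Q\cdot4/(\alpha D)=2Q/D$.
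\item \emph{Two lines of $C$ coincide.} Each pair has probability at most $1/D$, for a total of at most
$\alpha^2/D$.
\item \emph{A line of $C$ coincides with a line outside $C$.} For the at most two lines with a boundary
edge, each such event has probability at most $1/D$. Any other line has a hidden parent, so
Claim~\ref{clm:walk}(c) gives $4/D^2$. The total is at most $4Q/D$.
\item \emph{The map is injective but contradicts a failed check.} By Claim~\ref{clm:walk}(d), the total is
at most $4Q/D$.
\end{asparaitem}
Thus validity fails under $\mu$ with probability at most $4p^2(10Q+\alpha^2)/D\le1/2$.
\end{proof}

Since $\phi$ is injective, we may always discard non-injective outcomes of $\psi$ when applying the lemma.

\begin{corollary}\label{cor:accident}
The probability of (B1) is at most $1/100$.
\end{corollary}

\begin{proof}
Let $u$ and $z$ be a nonadjacent point and line, at least one of them hidden. By Lemma~\ref{lem:dom} and
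Claim~\ref{clm:walk}(d), $\phi(u)\in\phi(z)$ with probability at most $4\kappa/D$. This bounds the chance
of an accident in a check. For $\grow$ at a point, the chance is at most $Q\cdot(4\kappa/D)(2/D)$. For
$\grow$ at a hidden line, the old point must be in the same cluster, so the chance is at most
$(\alpha/2)(4\kappa/D)(2/\alpha)$. The total over all moves is at most $4\kappa Q/D\le1/100$.
\end{proof}

\section{The bias of revealed lines}\label{sec:bias}

We handle the other three bad events with one lemma. A \emph{target of size $\sigma$} assigns to each step
$t$ and each point $P$ of $G$ a set $S_t(P)$ of at most $\sigma$ lines through $P$. The sets are determined
by the view before the step, and $S_t(P)\subseteq S_{t+1}(P)$.

An \emph{exit path} of a hidden line $z$ is a path $z,u_1,z_1,u_2,\ldots$ that runs inside the cluster of
$z$ and ends with a boundary edge. (It may end already at $u_1$.) We say that $z$ is \emph{flagged} at
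step $t$ if every exit path of $z$, just before the step, satisfies
\[
\phi(z)\in S_t(\phi(u_1)),\qquad\text{or}\qquad z_1\text{ exists and }\phi(z_1)\in S_t(\phi(u_2)).
\]
Let $N_t$ be the number of flagged lines that are revealed at step $t$. Let $\cF_t$ be the view before
step $t$, together with the announced point if there is one. Sums over $t$ range over the steps performed
before the game stops.

\begin{lemma}\label{lem:bias}
For a target of size $\sigma$, we always have $\sum_t\EX[N_t\mid\cF_t]\le\beta K\sigma/D$.
\end{lemma}

\begin{proof}
Mark a hidden line $z$. Its ancestors form an exit path. Say that a line $z^*\in W$ \emph{hits} if its
image is in $S_t(P)$, where $P$ is the image of its parent. If $z$ is flagged, then $z$ or its hidden
grandparent hits. In the free walk, a line hits with probability at most $\sigma/D$, given earlier
placements. By Lemma~\ref{lem:dom},
\begin{equation}\label{eq:flag}
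\Pr[z\text{ is flagged}\mid\cF_t]\le2\kappa\sigma/D .
\end{equation}
Whether $z$ is flagged depends only on $\cF_t$ and on the images of its own cluster. Lines are revealed
in four ways. We state each contribution as a multiple of $\rho=K\sigma/D$.

\smallskip\noindent\emph{Splits.} By~\eqref{eq:flag}, they contribute at most
$4K\cdot3L\cdot2\kappa\sigma/D=24\kappa L\rho$.

\smallskip\noindent\emph{A hidden line $v$ draws a revealed point.} Since (B3) has not occurred, this has
probability at most $2J/\alpha$ for every $\phi$. The lines revealed are those of $B(v)$. The contribution
is at most $Q\cdot(2J/\alpha)\cdot3L\cdot2\kappa\sigma/D=12\kappa JL\rho$.

\smallskip\noindent\emph{A hidden line $v$ draws a hidden point $u$ of another cluster.} Fix $u$ and
$z\in B(u)\cup B(v)$. Condition on the images of the cluster of $z$, and apply Lemma~\ref{lem:dom} and
Claim~\ref{clm:walk}(d) to the other cluster. We get $\phi(u)\in\phi(v)$ with probability at most
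$4\kappa/D$. The move then draws $\phi(u)$ with probability at most $2/\alpha$. Summing over $t$, $u$, and
$z$ gives at most
\[
Q^2\cdot6L\cdot\frac{2\kappa\sigma}D\cdot\frac{4\kappa}D\cdot\frac2\alpha\le96\kappa^2L\rho .
\]

\smallskip\noindent\emph{A revealed line draws a hidden point $u$.} Let $y_t$ be the announced point. We
need only consider steps where $y_t$ is not yet revealed. Fix $u$ and $z\in B(u)$, and mark both. Let
$z^*$ be $z$ or its hidden grandparent. For each $u$ there are at most $6L$ pairs $(z,z^*)$. We bound the
probability that $\phi(u)=y_t$ and $z^*$ hits.

Suppose $z^*$ is not the parent of $u$. Place $u$ right after its parent. The two events are then decided
at different placements, so their joint probability is at most $\kappa\cdot(\sigma/D)\cdot4/(\alpha D)$.
These terms sum to at most $24\kappa LQ^2\sigma/(\alpha D^2)\le24\kappa L\rho$.

Suppose $z^*$ is the parent of $u$. A single term can now be large, and we use (B3) to sum over time. Let
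$R_u$ be the set of images of revealed points that are at distance two from $u$ in $H$, at the start of
some step when $u$ is hidden. Such a point remains the end of a boundary edge of the cluster of $u$ for as
long as $u$ is hidden. Hence $|R_u|\le2$. Define
\[
\nu_u(P)=\frac4{\alpha D}+\mathbf 1[P\in R_u],\qquad\text{so that}\qquad
\sum_{P\in\cP}\nu_u(P)\le2p^2+2\le\kappa .
\]
In the free walk, the parent of $z^*$ has image $P$ with probability at most $\nu_u(P)$, whether that
parent is hidden or revealed. Moreover, $\phi(z^*)$ is an unrevealed line. So our probability is at most
\[
\kappa\sum_{P\in\cP}\nu_u(P)\sum_{\ell\in S_t(P)}\frac1D\cdot\frac2\alpha\cdot
\mathbf 1[\,y_t\in\ell\text{ and }\ell\text{ is unrevealed before step }t\,].
\]
Replace $S_t(P)$ by its final value, which has size at most $\sigma$. Each step under consideration makes
$y_t$ a new revealed point. Since (B3) stops the game, the indicator is $1$ for at most $J+1$ steps for
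each fixed $\ell$. Summing over $t$, the pairs $(z,z^*)$, and $u$ gives at most
\[
Q\cdot6L\cdot\kappa\cdot\kappa\cdot\sigma\cdot\frac{2(J+1)}{\alpha D}\le24\kappa^2JL\rho .
\]
All contributions add up to at most $180\kappa^2JL\rho\le\beta\rho$.
\end{proof}

\begin{corollary}\label{cor:many}
The probability of (B2) is at most $1/100$.
\end{corollary}

\begin{proof}
Let $S_t(P)$ be the set of all $D$ lines through $P$, so that every hidden line is flagged. The expected
number of lines revealed after the initial one is at most $\beta K$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:load}
The probability of (B3) is at most $1/100$.
\end{lemma}

\begin{proof}
Fix a line $w$ of $G$. Let $S(P)$ be the set of lines through $P$, other than $w$, that contain a point of
$w$ other than $P$. This is a target of size $2\alpha$. By Lemma~\ref{lem:bias},
$\sum_t\EX[N_t\mid\cF_t]\le2\beta Q/D\le1$. Let $I_t$ indicate that $N_t\ge1$. We have
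$\EX[2^{I_t}\mid\cF_t]\le\exp(\EX[N_t\mid\cF_t])$, so the running product of
$2^{I_t}\exp(-\EX[N_t\mid\cF_t])$ is a supermartingale. Therefore $\EX[2^{\sum_tI_t}]\le e$, and
$\sum_tI_t\le L$ except with probability $e2^{-L}$. There are at most $D^3$ lines, so this holds for all
$w$ at once with probability at least $99/100$. In that case, at most $6L^2$ flagged lines are revealed
for each $w$.

Suppose $w$ is still unrevealed. Every revealed point lies on a revealed line, so we count the points of
$w$ that lie on revealed lines. The initial line and the flagged lines cover at most $2+12L^2$ of them.
Let $y$ be any other one. Consider the first step in which a line through $y$ is revealed, and let $z$ be
its node. As $z$ is not flagged, some exit path $z,u_1,\ldots$ violates both conditions.

Since $\phi(z)\ne w$ contains $y$ and is not in $S(\phi(u_1))$, we have $\phi(u_1)=y$. No revealed line
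contained $y$ before this step, so $u_1$ was hidden and the path continues with $z_1,u_2$. Now $\phi(z_1)$
contains $y\ne\phi(u_2)$ and is not in $S(\phi(u_2))$. Hence $\phi(z_1)=w$. Thus $y$ is the image of a
revealed neighbor of the hidden node that maps to $w$. That node has at most one revealed neighbor. In
total, $w$ contains at most $12L^2+3\le J$ revealed points.
\end{proof}

\begin{lemma}\label{lem:partners}
The probability of (B4) is at most $1/100$.
\end{lemma}

\begin{proof}
First consider partners that are not revealed in the same step. Let $S_t(P)$ consist of the lines through
$P$ that are partners of revealed lines. By Lemma~\ref{lem:graph} and (B2), this is a target of size
$101\beta K$. The later of the two partners is flagged. By Lemma~\ref{lem:bias}, this case has probability
at most $101\beta^2K^2/D$.

Now consider two lines revealed in the same step. In the free walk, a line becomes a partner of a given
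line with probability at most $1/D$, by Lemma~\ref{lem:graph}. So two given lines of a cluster are partners
with probability at most $\kappa/D$. As in the proof of Lemma~\ref{lem:bias}, splits and collisions with
revealed points contribute at most $(4K+2JK)(3L)^2\kappa/D$.

It remains to consider a move $\grow(v)$ at a line that draws a hidden point $u$, with $v$ outside the
cluster of $u$. Condition on the view before the move, without any announcement. Fix $u$ and two lines
$z,z'$ that this collision would reveal. We claim that
\[
\Pr[\phi(z),\phi(z')\text{ are partners and }\phi(u)\in\phi(v)]\le\frac{4\kappa^2}{\alpha D}.
\]
If $z$ and $z'$ are both in the cluster of $v$, they are partners with probability at most $\kappa/D$.
Given this, Lemma~\ref{lem:dom} and Claim~\ref{clm:walk}(b) bound the probability of the incidence by
$4\kappa/\alpha$. Otherwise, mark $u$ and those of $z,z'$ that are in its cluster. In the free walk, the
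partnership is decided when a line is placed, with probability at most $1/D$. The incidence is decided when
$u$ is placed, with probability at most $4/\alpha$. This proves the claim.

Given the incidence, the move draws $\phi(u)$ with probability $1/(\alpha-i)$, where $i$ is the current
degree of $v$ in $H$. For a line of final degree $j$, these factors sum to at most
$\sum_{i<j}1/(\alpha-i)\le(j/\alpha)\sum_{i<\alpha}1/(\alpha-i)\le jL/\alpha$. As $H$ has at most $Q$
edges, they sum to at most $KL$ over the game. So this case contributes at most
$KL\cdot Q\cdot(6L)^2\cdot4\kappa^2/(\alpha D)=144\kappa^2L^3K^2/D$.

Each of the last two contributions is at most $\beta^2K^2/D$. The total is at most
$103\beta^2K^2/D\le1/100$.
\end{proof}

Corollaries~\ref{cor:accident} and~\ref{cor:many} and Lemmas~\ref{lem:load} and~\ref{lem:partners} prove
Theorem~\ref{thm:game}.

\section{The full lower bound}\label{sec:full}

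Give the points of $G$ uniformly random distinct names from a fixed list of $|\cP|$ names, and do likewise
for the lines. Order each adjacency list uniformly at random. For $b\in\{0,1\}$, choose bits $\xi(e)$ for
the edges uniformly, subject to the condition that they sum to $b$ modulo $2$ on every four-cycle. This is
possible since the four-cycles are edge-disjoint. The graph $G_b$ has vertices $(v,c)$ for $c\in\{0,1\}$.
If $v'$ is the $i$th neighbor of $v$, then the $i$th neighbor of $(v,c)$ is $(v',c\oplus\xi(vv'))$.

A four-cycle of $G_b$ projects to a four-cycle of $G$ whose bits sum to zero. So $G_1$ is $C_4$-free. The
edges of $G_0$ are partitioned into four-cycles, so $G_0$ is $1/4$-far from $C_4$-free. Both graphs have
arboricity at most $\alpha$, since taking the $i$th edge of every line gives a forest of stars.

\begin{lemma}\label{lem:reduce}
An algorithm that accepts $G_1$ and rejects $G_0$, each with probability at least $2/3$, makes more than
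$Q/(13L)$ queries.
\end{lemma}

\begin{proof}
Suppose it makes $q\le Q/(13L)$ queries. Degree queries give no information. Any other query can be
answered with one query to the renamed graph $G$, and the bit $\xi(e)$ of the edge found, if there is one.
Until all four edges of a four-cycle are found, these bits are independent and uniform for both values of
$b$. So if we run the algorithm with fair coins in place of $\xi$, it finds a four-cycle of $G$ with
probability at least $1/3$.

A player can simulate this run, choosing names and list orders only when they are needed. Note that one
move suffices to step from a node to a uniform neighbor in $G$, avoiding any given set of its
$H$-neighbors. The player tosses a suitably biased coin, and either takes an allowed $H$-neighbor or calls
$\grow$. This answers a neighbor query at a new list position. If the resulting node has no name, it gets
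a uniform unused one. A pair query takes at most one $\chk$.

When the algorithm mentions an unused name, the player needs a uniform unnamed point or line. The player
runs $L$ steps of $T$ from a point of the initial line, and takes one more step in $G$ if a line is needed.
By Lemma~\ref{lem:mix}, the result is within total variation distance $D^{-3}$ of uniform, given the entire
past. If it already has a name, the player tries again, at most three times in all. At most $2q$ vertices
ever have names, and $2q/|\cP|\le D^{-1/2}$. So the total error of the simulation is at most
$2q(D^{-3/2}+3D^{-3})\le1/10$.

The player makes at most $q(6(2L+2)+1)\le Q$ moves. Every edge that the algorithm finds is in $H$. So the
player wins with probability at least $1/3-1/10$, which contradicts Theorem~\ref{thm:game}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Round $\alpha$ down to an even integer. Take a prime $p$ between $(\log_2n)^{1/\gamma}$ and twice that
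value, and let $k$ be the largest integer with $8p^{2k+2}\le n$. Then $D\ge\sqrt n/(2p^2)$ and
$k\le\log_2n\le p^\gamma$. Hence
\[
(p/k)^{k/2}\ge(D/2)^{(1-\gamma)/2}\ge n^{1/4-\gamma/4-o(1)} .
\]
So for large $n$, both conditions in~\eqref{eq:alpha} hold and $K\ge1$.

The graph $G_b$ has $2(\alpha+D)p^{k+2}\le8p^{2k+2}\le n$ vertices. Take as many identical copies as fit,
and add isolated vertices to reach $n$. At least half of the vertices have degree at least $8$, so
$m\ge n$. A query to this graph is answered by at most one query to $G_b$. By Lemma~\ref{lem:reduce}, a
tester makes more than
\[
\frac Q{13L}=\Omega\Big(\frac{\alpha\sqrt D}{p^4L^4}\Big)=\Omega\Big(\frac{n^{1/4}\alpha}{p^5\log^4n}\Big)
\]
queries.
\end{proof}

\section{A faster tester for triangle-freeness}\label{sec:tri}

We now prove Theorem~\ref{thm:tri}, with fresh notation. We use the edge sampler of Eden and
Rosenbaum~\cite{ER18}. Given $m$, it runs in expected time $O(n/\sqrt m)$, and returns each of the $2m$
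ordered pairs of adjacent vertices with probability at least $1/(4m)$. Set
\[
\theta=m^{4/9},\qquad s=4000\,m^{2/9}/\eps,\qquad \ell=\lceil480\ln(2m)/\eps\rceil .
\]
A \emph{lazy walk} stays in place with probability $1/2$, and otherwise moves to a uniform neighbor.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\tt find-triangle}
\smallskip
\begin{compactenum}
\item Sample an edge $(u,u')$.
\item If its endpoint of lower degree has degree at most $\theta$, test each neighbor of that endpoint for
adjacency to the other endpoint.
\item Pick $t$ uniformly from $\{0,\ldots,\ell-1\}$, and $N$ from the Poisson distribution with mean $s$.
Run $N$ independent lazy walks of length $t$ from $u$, and query all pairs of their endpoints.
\item Reject if a triangle has been seen.
\end{compactenum}
\end{minipage}}
\medskip

Step 2 is the scan of Chiba and Nishizeki~\cite{CN85} applied to a random edge, as in sublinear triangle
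counting~\cite{Ses15}. Querying all pairs in a vertex sample is from~\cite{AKKR08}. The new part is the way
the sample is drawn.

For the next two lemmas, let $\cT$ be a family of at least $\eps m/6$ edge-disjoint triangles whose
vertices all have degree greater than $\theta$. We ignore isolated vertices. Let $f_t(v)$ be the probability
that a lazy walk of length $t$ from $u$ ends at $v$, divided by $d_v$. For $\Delta\in\cT$, let
$w_\Delta=\min_{v\in\Delta}f_t(v)$, and let $Z=\sum_{\Delta\in\cT}w_\Delta$. The first lemma uses the
familiar fact that a walk is smooth when its entropy grows slowly (see, e.g.,~\cite{BDKY15}).

\begin{lemma}\label{lem:entropy}
With probability at least $\eps/200$ over $u$ and $t$, we have $Z\ge\eps/100$.
\end{lemma}

\begin{proof}
Fix $u$. Let $\eta(x)=x\ln x$ and $\Phi_t=\sum_vd_v\,\eta(f_t(v))$, which lies in $[-\ln(2m),0]$. The value
$f_{t+1}(v)$ is the average of $(f_t(v)+f_t(v'))/2$ over the neighbors $v'$ of $v$. By convexity,
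\[
\Phi_t-\Phi_{t+1}\ge\sum_{\text{edges }vv'}
\Big[\eta(f_t(v))+\eta(f_t(v'))-2\eta\Big(\frac{f_t(v)+f_t(v')}2\Big)\Big].
\]
Each term is nonnegative. Call an edge \emph{rough} if the larger value of $f_t$ on it exceeds twice the
smaller one. The term of a rough edge is at least $(\ln2-h(1/3))(f_t(v)+f_t(v'))$, where $h$ is the binary
entropy in nats, and $\ln2-h(1/3)>1/20$. Let $R$ be the sum of the larger values over all rough edges.
Telescoping gives $\EX_t[R]\le20\ln(2m)/\ell\le\eps/24$.

For each triangle, either $w_\Delta\ge\frac12\max_{v\in\Delta}f_t(v)$, or this maximum is the larger value
on one of its rough edges. The triangles are edge-disjoint, so
\[
Z\ge\frac12\sum_{\Delta\in\cT}\max_{v\in\Delta}f_t(v)-\frac R2 .
\]
Suppose $u$ is chosen with probability exactly $d_u/(2m)$. This distribution is stationary, so
$\EX[f_t(v)]=1/(2m)$ for every $v$. Hence $\EX[Z]\ge\eps/24-\eps/48=\eps/48$. Also
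$Z\le\sum_vd_vf_t(v)=1$. So $Z\ge\eps/100$ with probability at least $\eps/100$. The sampler picks each $u$
with at least half of its stationary probability.
\end{proof}

\begin{lemma}\label{lem:second}
If $Z\ge\eps/100$, then Step 3 finds a triangle with probability at least $1/2$.
\end{lemma}

\begin{proof}
Discard the triangles with $w_\Delta<\eps/(200m)$. The others have total weight $Z'\ge\eps/200$. Since $N$
is Poisson, each vertex $v$ is an endpoint independently, with probability $q_v=1-\exp(-sd_vf_t(v))$. Note
that $1/q_v-1\le1/(sd_vf_t(v))$. Let $Y$ be the sum of $w_\Delta/\prod_{v\in\Delta}q_v$ over the remaining
triangles whose three vertices are endpoints. Then $\EX[Y]=Z'$.

Distinct triangles share at most one vertex, and $\sum_{\Delta\ni v}w_\Delta\le d_vf_t(v)$. So the
covariances sum to at most
\[
\sum_v\Big(\sum_{\Delta\ni v}w_\Delta\Big)^2\Big(\frac1{q_v}-1\Big)
\le\frac1s\sum_v\sum_{\Delta\ni v}w_\Delta=\frac{3Z'}s ,
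\]
where $v$ ranges over the vertices of the remaining triangles. With $x=1/(s\theta w_\Delta)$, the term of
$\Delta$ has variance at most
\[
w_\Delta^2\big((1+x)^3-1\big)\le5w_\Delta^2(x+x^3)
\le5w_\Delta\Big(\frac1s+\frac{(200m/\eps)^2}{(s\theta)^3}\Big).
\]
As $s\theta=4000\,m^{2/3}/\eps$, we get $\var(Y)\le\eps Z'/400$. By Chebyshev's inequality,
$\Pr[Y=0]\le\eps/(400Z')\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
The tester runs {\tt find-triangle} $\lceil800/\eps\rceil$ times, and accepts if no run rejects. It never
rejects a triangle-free graph. One run takes expected time
$O(n/\sqrt m+\theta+s\ell+s^2)=O(n/\sqrt m+\eps^{-2}m^{4/9})$.

In an $\eps$-far graph, a maximal family of edge-disjoint triangles has at least $\eps m/3$ members. Suppose
half of them have a vertex of degree at most $\theta$. Each such triangle gives at least four ordered edges
on which Step 2 succeeds, so a run rejects with probability at least $\eps/6$. Otherwise, the family $\cT$
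exists, and by Lemmas~\ref{lem:entropy} and~\ref{lem:second} a run rejects with probability at least
$\eps/400$. Either way, the tester rejects with probability at least $1-e^{-2}>2/3$.
\end{proof}

\end{document}
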